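\documentclass[prd,nofootinbib,amsmath,amssymb]{revtex4}
\begin{document}

\title{Minimal production rate of doubly charged vector bilepton pairs at $\gamma\gamma$ colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tree--level cross section for $\gamma\gamma\to Y^{--}Y^{++}$ is bounded from below in every local theory that contains the vector bilepton $Y$. Arbitrary CP--even and CP--odd moments, contact interactions, and additional neutral and charged particles are allowed. Apart from the bilepton mass and charge, the only input is an even integer $N$ which limits the growth of the amplitude with momentum transfer. The smallest possible $J_z=2$ cross section is found exactly at each energy, and the smallest unpolarized one is determined within a factor $3/2$. The latter is obtained exactly at threshold and at high energy, where it equals the gauge--theory value $8\pi\alpha^2Q_Y^4/m_Y^2$ for every $N$. For $N=2$, which includes the usual dimension--four Lagrangian, an elementary bound is derived at each scattering angle. It implies that a vector bilepton is produced more copiously than a pointlike scalar of the same mass and charge at all energies.
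\end{abstract}

\maketitle

\section{Introduction}

Lepton number is an accidental symmetry of the standard model, and many of its extensions contain bosons that carry two units of it\cite{Review}. The best known vector example is the doubly charged gauge boson $Y^{\pm\pm}$ of the minimal $331$ model\cite{331}. Its decay into two leptons of equal charge has very little background. Model--dependent analyses of LHC data now place its mass above roughly $1$ TeV\cite{LHC}.

Photon collisions are attractive for this search because the production mechanism is electromagnetic. Honorato and Toscano\cite{HT} studied $\gamma\gamma\to Y^{--}Y^{++}$ with a dimension--four Lagrangian containing one free parameter $\kappa$, and emphasized the model independence of the process.\footnote{We do not use the closed formula printed in Ref.\cite{HT}. For $\kappa=1$ its high--energy limit is $2/3$ of that of Eq.(\ref{gauge}) below.} The corresponding cross section is also known from work on $W$ bosons\cite{TS,GKPS} and monopoles\cite{Baines}. Bl\"umlein and Boos included a second coupling $\lambda$ to all orders\cite{BB}, and helicity amplitudes to first order in dimension--six operators are given in Ref.\cite{NNPU}. The idea of a model--independent search limit based on the smallest cross section is found in the work of Bl\"umlein, Boos and Kryukov on vector leptoquarks. They minimized over $\kappa$ and $\lambda$ for hadronic collisions\cite{BBK1} and for $e^+e^-$ annihilation\cite{BBK2}. All these calculations assume a specific Lagrangian. In a general theory there are also $\gamma\gamma YY$ contact terms, neutral $s$--channel resonances, and further doubly charged states in the $t$ and $u$ channels. These add an unlimited number of parameters, and they might cancel most of the amplitude.

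In this work we determine how far such a cancellation can go. We show that, in the high partial waves, additional charged particles can only increase the $J_z=2$ cross section and a suitably weighted unpolarized one. This reduces the minimization over all theories to that of an explicit quartic polynomial in two real variables. The main results are Eqs.(\ref{main}), (\ref{high}), (\ref{thr}) and (\ref{point}). To our knowledge, no lower bound of this generality has been given before.

The tools have a long history. High partial waves are fixed by crossed--channel singularities through the Froissart--Gribov formula\cite{Collins}, which for particles with spin involves rotation functions of the second kind\cite{AG}. Positivity of absorptive parts at unphysical angles goes back to Martin\cite{Martin}. It was combined with that formula for pion scattering below threshold\cite{Ynd}, and it underlies the modern bounds on effective theories\cite{Pos}. The fact that contact terms cannot hide a cubic vertex at large impact parameter was exploited in Ref.\cite{CEMZ}. It is also well known that good high--energy behavior selects the gauge couplings\cite{GHB}. Here we find that these couplings asymptotically minimize the rate, even if all other interactions are readjusted at each energy.

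Sec.\ref{Lag} defines the class of theories and obtains the residues of the exchange poles. Sec.\ref{Cal} derives the bound and shows how closely it can be reached. Its consequences are worked out in Sec.\ref{Dis}, and Sec.\ref{Con} contains the conclusions.

\section{The $U_e(1)$--invariant interactions and exchange residues}
\label{Lag}

We consider any local, Hermitian, Lorentz and $U_e(1)$--invariant Lagrangian with finitely many fields and operators, containing a vector particle $Y$ of mass $m\equiv m_Y$ and charge $eQ_Y$. For the bilepton $Q_Y=2$. We work at tree level and assume that all exchanged charged particles are massive and have positive norm. The singularities in $\hat t$ and $\hat u$ are then simple poles, whose residues are products of on--shell cubic vertices. Neither C nor P is imposed.

Let $\sqrt{\hat s}=2\omega$ be the $\gamma\gamma$ energy and $\theta$ the scattering angle, and put
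\begin{equation}
x=\frac{4m^2}{\hat s},\qquad \beta=\sqrt{1-x},\qquad z=\cos\theta,\qquad L=\ln\frac{1+\beta}{1-\beta}.
\end{equation}
With ${\bf e}_0,\dots,{\bf e}_3$ the center of mass axes and metric $(+---)$, define
\begin{equation}
n(\phi)={\bf e}_1\sin\phi+{\bf e}_3\cos\phi,\qquad
w_\pm(\phi)=\frac{{\bf e}_1\cos\phi-{\bf e}_3\sin\phi\pm i{\bf e}_2}{\sqrt2}.
\end{equation}
The photons have momenta $k_{1,2}=\omega[{\bf e}_0\pm n(\phi)]$ and polarizations $w_h(\phi)$ and $w_{h'}(\phi)$, with $h,h'=\pm1$. The bileptons have momenta $k_{3,4}=\omega[{\bf e}_0\pm\beta n(\phi+\theta)]$. Their outgoing (already conjugated) polarizations are $\epsilon_a$ and $\epsilon'_{a'}$, where
\begin{equation}
\epsilon_\pm=\epsilon'_\pm=w_\mp(\phi+\theta),\qquad
\epsilon_0=\frac{\beta{\bf e}_0+n(\phi+\theta)}{\sqrt x},\qquad
\epsilon'_0=\frac{\beta{\bf e}_0-n(\phi+\theta)}{\sqrt x}.
\end{equation}
The total spin projections on the initial and final axes are
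\begin{equation}
\mu=h+h'=J_z,\qquad \nu=a+a'.
\end{equation}
The amplitude ${\cal M}^{hh'}_{aa'}(\theta)$ does not depend on $\phi$, even for complex $\phi$. We regard it as a $6\times6$ matrix with row index $(h,a)$ and column index $(h',a')$.

At fixed $\hat s$ a tree amplitude grows at most like a power of $z$. Hence there is an even integer $N\geq2$ such that
\begin{equation}
\label{growth}
{\cal M}^{hh'}_{aa'}=o(|z|^N)\qquad (z\to\infty,\ \hat s\ \text{fixed}).
\end{equation}
We say that a theory is of class $N$ at the energy $\hat s$ if Eq.(\ref{growth}) holds there.

The general on--shell $\gamma YY$ vertex contains the charge and four real couplings $\kappa,\lambda,\tilde\kappa,\tilde\lambda$\cite{HPZH}. For a real photon $(k_1,w)$ producing vectors $(k_3,\epsilon)$ and $(P,\xi)$, with $P=k_1-k_3$, its CP--even part is
\begin{equation}
\label{vertex}
V=eQ_Y\Big\{2(w\cdot k_3)\Big[\epsilon\cdot\xi-\frac{g-q-1}{2m^2}(k_1\cdot\epsilon)(k_1\cdot\xi)\Big]+g\,\xi\cdot{\cal F}\epsilon\Big\},
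\qquad {\cal F}\epsilon=(k_1\cdot\epsilon)w-(w\cdot\epsilon)k_1 .
\end{equation}
Here $g=1+\kappa+\lambda$ and $q=\kappa-\lambda$ measure the magnetic dipole and electric quadrupole moments. A gauge field has $(g,q)=(2,1)$ and a Proca field has $(1,0)$. The CP--odd operators follow from the $\kappa$ and $\lambda$ operators on replacing the photon field strength by its dual. For a circularly polarized photon this is multiplication by $\pm ih$. Their only effect is therefore to replace $g$ and $q$ by $g_h=g+ih\tilde g$ and $q_h=q+ih\tilde q$, with $\tilde g,\tilde q$ real.

The Lagrangian of Ref.\cite{HT} is of class $2$ for every $\kappa$, and remains so when $\tilde\kappa$ is added. Indeed, the gauge--theory amplitudes are bounded as $z\to\infty$\cite{NNPU}. With the leg $P$ off shell, the gauge vertex is $\Gamma=2(w\cdot k_3)\epsilon+2{\cal F}\epsilon+(w\cdot\epsilon)P$, and $P\cdot\Gamma=m^2\,w\cdot\epsilon$. The anomalous couplings add a multiple of ${\cal F}\epsilon$ and no seagull term. Both ${\cal F}\epsilon$ and $P\cdot{\cal F}\epsilon$ are of first degree in $(\cos\theta,\sin\theta)$, the latter because it involves the bilepton only through the bivector $k_3\wedge\epsilon$. Every anomalous numerator thus has degree at most two, and contributes $O(z)$ after division by $m^2-\hat t$ or $m^2-\hat u$.

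The $\lambda$ and $\tilde\lambda$ vertices have degree two and are transverse to $P$, and their seagull terms have degree two, so they belong to class $4$. So do the dimension--six $\gamma\gamma YY$ contact terms. A neutral $s$--channel particle of spin less than $N$, such as a Higgs boson, is compatible with class $N$ whatever its mass, width and couplings.

We now consider a particle $X$ of mass $M>0$ and any spin exchanged in the $t$ channel. Since $\hat t=P^2=-\omega^2(1+\beta^2-2\beta z)$, its pole lies at $\theta=i\eta$, with $\eta>0$ and
\begin{equation}
Z\equiv\cosh\eta=\frac{1+\beta^2+M^2/\omega^2}{2\beta},\qquad M^2-\hat t=\frac{\hat s\beta}{2}(Z-z).
\end{equation}
We normalize the residue by
\begin{equation}
\label{res}
{\cal M}^{hh'}_{aa'}\simeq\frac{e^2Q_Y^2m^2}{2\beta^2}\,\frac{(\rho_X)^{hh'}_{aa'}}{M^2-\hat t}\qquad(\theta\to i\eta).
\end{equation}
The essential property is that \emph{the $6\times6$ matrix $\rho_X$ is positive semidefinite}.

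To prove it, take $\phi=i\psi$ with $\tanh\psi=(1-\beta Z)/(\beta\sinh\eta)$. The condition $|\tanh\psi|<1$ is equivalent to $M^2>0$, so $\psi$ is real. With this choice $P=-iM{\bf e}_1$. The vertices are invariant under complex Lorentz transformations of unit determinant, so we may use the components
\begin{equation}
{\bf e}_0=(0,i,0,0),\quad {\bf e}_1=(i,0,0,0),\quad {\bf e}_2=(0,0,1,0),\quad {\bf e}_3=(0,0,0,1).
\end{equation}
Now $P=(M,0,0,0)$, and complex conjugation gives
\begin{equation}
\label{conj}
k_1^*=-k_2,\qquad k_3^*=-k_4,\qquad w_h^*=-w_h,\qquad \epsilon_a^*=-\epsilon'_a .
\end{equation}
Let $V_{ha,\sigma}$ be the vertex at which the first photon is absorbed while $Y^{++}$ and $X$ are emitted, with $\sigma$ labeling an orthonormal basis of spin states of $X$ at rest. It is a polynomial in $k_1,k_3,w_h,\epsilon_a$. By Hermiticity, the other vertex is the polynomial with conjugate coefficients, evaluated for an outgoing photon $-k_2$ and an incoming $Y^{++}$ of momentum $-k_4$. By Eq.(\ref{conj}) it equals $V^*_{h'a',\sigma}$, since the two signs from the polarizations cancel. The coefficient of $1/(M^2-\hat t)$ is therefore $\sum_\sigma V_{ha,\sigma}V^*_{h'a',\sigma}$, as claimed.

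For $X=Y$ the residue can be written down. In this case $Z=1/\beta$, $\sinh\eta=\sqrt x/\beta$ and $\psi=0$. As spin states we take $\xi_1=({\bf e}_0+{\bf e}_3)/\sqrt2=k_1/(\sqrt2\,\omega)$, $\xi_2={\bf e}_2$ and $\xi_3=({\bf e}_0-{\bf e}_3)/\sqrt2$. The products needed in Eq.(\ref{vertex}) are
\begin{gather}
w_h\cdot k_3=-\frac{im}{\sqrt2},\quad k_1\cdot\epsilon_\pm=\frac{im}{\sqrt2\beta},\quad k_1\cdot\epsilon_0=-\frac m\beta,\quad
w_h\cdot\epsilon_\pm=-\frac{1\pm h\beta}{2\beta},\quad w_h\cdot\epsilon_0=-\frac{i}{\sqrt2\beta},\nonumber\\
\epsilon_a\cdot\xi_2=\frac{ia}{\sqrt2},\quad w_h\cdot\xi_2=-\frac{ih}{\sqrt2},\quad
\epsilon_\pm\cdot\xi_3=-\frac{i\sqrt x}{2\beta},\quad \epsilon_0\cdot\xi_3=\frac{1+\beta^2}{\sqrt{2x}\,\beta},\quad k_1\cdot\xi_3=\sqrt2\,\omega .
\end{gather}
They give $V_{ha,\sigma}=eQ_Ym\,\zeta_a(v^h_\sigma)_a/(\sqrt2\beta)$, with $\zeta_\pm=1$, $\zeta_0=i$, and
\begin{equation}
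\label{v}
v^h_1=\sqrt x\,u,\qquad
v^h_2=\frac{hg_h}{\sqrt2}\,u+\sqrt2\,\beta u',\qquad
v^h_3=\frac{q_hu+hg_h\beta u'+\beta^2u''}{\sqrt x}.
\end{equation}
In the order $a=+,0,-$, the vectors are $u=(1,\sqrt2,1)$, $u'=(1,0,-1)$ and $u''=(1,-\sqrt2,1)$. We absorb the factor $\zeta_a\zeta^*_{a'}$ into the external states, which preserves the positivity of every $\rho_X$. Then
\begin{equation}
\label{rhoY}
(\rho_Y)^{hh'}_{aa'}=\sum_{\sigma=1}^3(v^h_\sigma)_a\,(v^{h'}_\sigma)^*_{a'} .
\end{equation}
The system (\ref{v}) is triangular in the basis $u,u',u''$, and its diagonal is independent of the moments. For this reason no choice of moments can remove the pole.

\section{The cross section}
\label{Cal}

We write the unpolarized and the $|J_z|=2$ cross sections as
\begin{equation}
\hat\sigma=\frac{\pi\alpha^2Q_Y^4}{\hat s}F,\qquad \hat\sigma_2=\frac{\pi\alpha^2Q_Y^4}{\hat s}F_2 .
\end{equation}
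Let $j_0=\max(|\mu|,|\nu|)$ and
\begin{equation}
b_{\mu\nu}(\theta)=\Big(\sin\frac\theta2\Big)^{|\mu-\nu|}\Big(\cos\frac\theta2\Big)^{|\mu+\nu|},\qquad
f_{\mu\nu}(z,\eta)=\frac{b_{\mu\nu}(\theta)}{|b_{\mu\nu}(i\eta)|\,(Z-z)} .
\end{equation}
The numerator of each diagram is a finite sum of Wigner functions. Hence ${\cal M}^{hh'}_{aa'}/b_{\mu\nu}$ is rational in $z$ and can be expanded in partial fractions. The $u$--channel poles follow from Bose symmetry, which reads ${\cal M}^{hh'}_{aa'}(\theta)={\cal M}^{-h',-h}_{aa'}(\theta-\pi)$ because $w_h(\phi)=-w_{-h}(\phi+\pi)$. We also have $b_{\mu\nu}(i\eta)=i^{|\mu-\nu|}|b_{\mu\nu}(i\eta)|$ and $b_{-\mu,\nu}(\theta-\pi)=(-1)^{\mu+\nu}b_{\mu\nu}(\theta)$. Up to a constant phase in each entry, it follows that ${\cal M}=(\pi\alpha Q_Y^2x/\beta^3){\cal A}$, where
\begin{equation}
\label{A}
{\cal A}^{hh'}_{aa'}=\sum_X\Big[(\rho_X)^{hh'}_{aa'}f_{\mu\nu}(z,\eta_X)+(-1)^{j_0}(\rho_X)^{-h',-h}_{aa'}f_{-\mu,\nu}(-z,\eta_X)\Big]+b_{\mu\nu}(\theta)\,p^{hh'}_{aa'}(z).
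\end{equation}
By Eq.(\ref{growth}), the polynomial $p$ has degree less than $N-j_0$. For given photon polarizations,
\begin{equation}
\label{dF}
\frac{dF^{hh'}}{dz}=\frac{x^2}{32\beta^5}\,\|{\cal A}^{hh'}\|^2,
\end{equation}
where $\|\cdot\|^2$ is the sum of squared moduli over $a,a'$.

We expand ${\cal A}=\sum_J(2J+1){\cal A}_J\,d^J_{\mu\nu}$. The sign of the Wigner function is chosen so that it is a positive multiple of $b_{\mu\nu}P^{(|\mu-\nu|,|\mu+\nu|)}_{J-j_0}(z)$. Then $d^J_{-\mu,\nu}(-z)=(-1)^{J-j_0}d^J_{\mu\nu}(z)$. The polynomial contributes only to $J<N$, so for $J\geq N$
\begin{equation}
\label{waves}
{\cal A}_J^{hh'}=T_J^{hh'}+(-1)^JT_J^{-h',-h},\qquad
(T_J)^{hh'}_{aa'}=\sum_X(\rho_X)^{hh'}_{aa'}E^J_{\mu\nu}(\eta_X),\qquad
E^J_{\mu\nu}=\frac12\int_{-1}^1 dz\,f_{\mu\nu}d^J_{\mu\nu}.
\end{equation}
By its definition, $E^J_{\mu\nu}=E^J_{\nu\mu}=E^J_{-\mu,-\nu}$.

Put $C^J_\mu=(J+\mu)!(J-\mu)!$. For $\mu\geq|\nu|$, the Rodrigues formula and $J-\mu$ integrations by parts give
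\begin{gather}
\label{int}
E^J_{\mu\nu}(\eta)=\sqrt{\frac{C^J_\mu}{C^J_\nu}}\int_{-1}^1\frac{dz}{2(Z-z)}\,y^JU^\mu W^\nu,\\
y=\frac{1-z^2}{2(Z-z)},\qquad U=\frac{Z-z}{\sinh\eta},\qquad W=\frac{1+z}{1-z}\tanh\frac\eta2 .\nonumber
\end{gather}
Here $0\leq y\leq e^{-\eta}$. With $c=2/(1+Z)$, Euler's integral turns the right--hand side into
\begin{equation}
\label{hyp}
\frac{\sqrt{C^J_\mu C^J_\nu}}{2(2J+1)!}\,c^{J+1}(1-c)^{(\nu-\mu)/2}\,{}_2F_1(J+1-\mu,J+1+\nu;2J+2;c).
\end{equation}
This expression is plainly invariant under $(\mu,\nu)\to(-\nu,-\mu)$, and Euler's transformation shows that it is invariant under $(\mu,\nu)\to(-\mu,-\nu)$. Therefore Eq.(\ref{int}) holds for all $|\mu|,|\nu|\leq J$.

In a product of two such functions we apply Eq.(\ref{int}) to the first factor as it stands, and to the second with its indices interchanged. The factorials cancel:
\begin{equation}
\label{prod}
E^J_{\mu\nu}(\eta)\,E^J_{\pm\mu,\nu}(\eta')=\Big\langle (yy')^J\,(UW'^{\pm1})^{h+h'}\,(WU')^{a+a'}\Big\rangle .
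\end{equation}
The brackets denote integration over $z$ and $z'$ with a positive weight that does not depend on $J,\mu,\nu$. As a matrix in $(h,a)$ and $(h',a')$, the integrand is positive semidefinite and of rank one.

We now introduce two quadratic forms in the residues,
\begin{align}
S_2&=\sum_{J\geq N}(2J+1)\,\|T_J^{++}+(-1)^JT_J^{--}\|^2,\label{S2}\\
S_0&=2(2N+1)\|T_N^{+-}\|^2+4\sum_{J>N,\ J\ {\rm even}}(2J+1)\|T_J^{+-}\|^2 .\label{S0}
\end{align}
The first collects all $J_z=2$ waves with $J\geq N$. The second does the same for $J_z=0$, except that the lowest wave has half of its true weight. Dropping the remaining nonnegative terms in Parseval's identity, we get
\begin{equation}
\label{FS}
F_2\geq\frac{x^2}{16\beta^5}S_2,\qquad F\geq\frac{x^2}{32\beta^5}(S_2+S_0).
\end{equation}
Since the $E^J_{\mu\nu}$ are real, neither form increases when each $\rho_X$ is replaced by its real part, which is again positive semidefinite. We make this replacement from now on.

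The next step is to show that \emph{any two exchanges interfere constructively, both in $S_2$ and in $S_2+S_0$}. For two exchanges $(\rho,\eta)$ and $(\rho',\eta')$, define
\begin{align}
\Pi^{hh'}&=\sum_{a,a'}\rho^{hh'}_{aa'}\,\rho'^{\,hh'}_{aa'}\,(UW')^{h+h'}(WU')^{a+a'},\\
\chi^h&=\sum_{a,a'}\rho^{hh}_{aa'}\,\rho'^{\,-h,-h}_{aa'}\,(U/W')^{2h}(WU')^{a+a'} .
\end{align}
The entrywise product of positive semidefinite matrices is positive semidefinite (Schur's theorem\cite{HJ}). Thus $\chi^h\geq0$, and $\Pi$ is a positive semidefinite $2\times2$ matrix, so that $2|\Pi^{+-}|\leq\Pi^{++}+\Pi^{--}$. With $r=yy'<1$, the sums over $J$ produce
\begin{equation}
G=\sum_{J\geq N}(2J+1)r^J,\qquad
H_K=\sum_{J\geq K}(-1)^{J-K}(2J+1)r^J=r^K\,\frac{(2K+1)+(2K-1)r}{(1+r)^2}\geq0 .
\end{equation}
Since $N$ is even, Eq.(\ref{prod}) gives for the associated bilinear forms
\begin{align}
S_2(\rho,\rho')&=\big\langle G\,(\Pi^{++}+\Pi^{--})+H_N(\chi^++\chi^-)\big\rangle,\label{bil}\\
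S_0(\rho,\rho')&=\big\langle 2(G-H_{N+1})\,\Pi^{+-}\big\rangle .
\end{align}
The second line uses $G-H_{N+1}=(2N+1)r^N+2\sum_{J>N,\,{\rm even}}(2J+1)r^J$. This quantity lies between $0$ and $G$, which is the purpose of the half weight in Eq.(\ref{S0}). Hence $S_2(\rho,\rho')\geq|S_0(\rho,\rho')|$, and the assertion follows.

We may therefore discard every $X\neq Y$ in Eq.(\ref{FS}). The CP--odd moments can be discarded too. Indeed, ${\rm Re}\,\rho_Y=\sum_\sigma[{\rm Re}\,v_\sigma\,{\rm Re}\,v_\sigma^T+{\rm Im}\,v_\sigma\,{\rm Im}\,v_\sigma^T]$. The first part is Eq.(\ref{rhoY}) with $\tilde g=\tilde q=0$, and the second acts as one more exchange. Every theory of class $N$ thus satisfies
\begin{equation}
\label{B}
F_2\geq B_2(x;g,q)\equiv\frac{x^2}{16\beta^5}S_2^Y,\qquad
F\geq B(x;g,q)\equiv\frac{x^2}{32\beta^5}\big(S_2^Y+S_0^Y\big).
\end{equation}
The superscript means that only the residue (\ref{rhoY}) is kept, with $g_h=g$ and $q_h=q$. Both bounds are quartic polynomials in $g$ and $q$. Their coefficients are elementary functions of $\beta$, since each sum equals the angular integral of the squared pole terms minus finitely many partial waves.

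It remains to see how closely these bounds can be reached. Fix $\hat s$ and start from the Lagrangian that contains only the photon and $Y$, with the given $\kappa$ and $\lambda$. Let $\Delta$ be the sum of the polynomial term of Eq.(\ref{A}), whatever its degree, and the waves $J<N$ of the pole terms. It is a finite sum of Wigner functions.

Such a sum is the vertex of a local operator at the chosen energy. The function $d^J_{\mu\nu}$ is a contraction of two symmetric traceless tensors of rank $J$. One is built from $n(\phi)$ and the circular photon polarizations, and the other from $n(\phi+\theta)$ and those of the bileptons. The projectors on definite $h,h',a,a'$ are polynomials in these two directions and ${\bf e}_0$. At fixed $\hat s$ the three vectors are linear in the momenta. Finally, each photon polarization is proportional to its field strength contracted with the other photon momentum. Thus $\Delta$ comes from a gauge--invariant operator with two field strengths, $Y^\dagger$, $Y$, and finitely many derivatives. Photon exchange and Hermitian conjugation leave the full amplitude invariant, and they preserve both $J$ and the split into pole and polynomial terms. They therefore leave $\Delta$ invariant, and the operator can be chosen Hermitian.

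Subtracting this operator gives a theory of class $N$ at the chosen energy. Its waves $J<N$ vanish, and the others are pure $Y$ exchange. In this theory
\begin{equation}
\label{att}
F_2=B_2,\qquad F=B+\frac{x^2}{32\beta^5}\,\delta,\qquad \delta=2(2N+1)\|T_N^{+-}\|^2 .
\end{equation}
Clearly $\delta\leq S_0^Y$. Applying Eq.(\ref{prod}) to the single wave $J=N$ gives $2\|T_N^{+-}\|^2\leq\|T_N^{++}+T_N^{--}\|^2$, so also $\delta\leq S_2^Y$. Hence $\delta\leq(S_2^Y+S_0^Y)/2$.

Let $F_2^{\min}$ and $F^{\min}$ denote the infima over all theories of class $N$ at a given energy. We have proved that, for all $0<x<1$,
\begin{equation}
\label{main}
F_2^{\min}=\inf_{g,q\in\mathbb R}B_2(x;g,q),\qquad
\inf_{g,q\in\mathbb R}B(x;g,q)\leq F^{\min}\leq\frac32\inf_{g,q\in\mathbb R}B(x;g,q).
\end{equation}
If $g$ and $q$ are prescribed, the same statements hold without the infima over them.

\section{Results and discussion}
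\label{Dis}

The natural reference is the cross section of a gauge bilepton\cite{TS,GKPS},
\begin{equation}
\label{gauge}
F_{\rm gauge}=\frac{32\beta}{x}+6\beta(1+x)-3x(2-x)L .
\end{equation}
This theory belongs to every class, so $F^{\min}\leq F_{\rm gauge}$.

We begin with the limit $x\to0$. The constants in the following estimates depend only on $N$. In bounding $B$ from below it suffices to consider moments for which $B\leq64/x$.

Take the entry $a=a'=-1$ of the wave $J=N$ in $S_2^Y$. Its two terms are nonnegative. Since $Z-1\simeq x/2$, Eq.(\ref{int}) shows that $x^2E^N_{2,-2}$ tends to a positive constant. Therefore $B\geq{\rm const}\cdot x^{-2}[(\rho_Y)^{++}_{--}]^2$, and
\begin{equation}
(\rho_Y)^{++}_{--}=x+\frac{(g-2\beta)^2}{2}+\frac{(q+\beta^2-g\beta)^2}{x}=O(x^{1/2}).
\end{equation}
This forces $g=2+O(x^{1/4})$ and $q=1+O(x^{1/4})$. The four entries with $a=h$ and $a'=h'$ are then
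\begin{equation}
(\rho_Y)^{hh'}_{hh'}=x+hh'\frac{(g+2\beta)^2}{2}+\frac{(q+\beta^2+g\beta)^2}{x}=\frac{16}{x}\big[1+O(x^{1/4})\big].
\end{equation}
Parseval's identity, applied to $f_{22}$ and to the even part of $f_{00}$, gives
\begin{equation}
\sum_{J\geq N}(2J+1)(E^J_{22})^2=\frac1x+O(\ln^2x),\qquad
\sum_{J>N,\ J\ {\rm even}}(2J+1)(E^J_{00})^2=\frac1{2x}+O(\ln^2x),
\end{equation}
because each omitted $E^J$ is $O(\ln x)$. We keep only these four entries and drop the nonnegative $H_N$ term of Eq.(\ref{bil}). Each of $S_2^Y$ and $S_0^Y$ is then at least $512x^{-3}[1-O(x^{1/4})]$, so $B\geq(32/x)[1-O(x^{1/4})]$. Together with Eq.(\ref{gauge}), this yields
\begin{equation}
\label{high}
\hat\sigma^{\min}=\frac{8\pi\alpha^2Q_Y^4}{m_Y^2}\Big[1+O\big((m_Y^2/\hat s)^{1/4}\big)\Big]\qquad\text{for every fixed }N.
\end{equation}
The constant cross section of a gauge bilepton is thus the asymptotic minimum over the whole class. The estimate is uniform in the number, masses and couplings of the other particles.

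We turn to the threshold, $\beta\to0$. The $\sigma=1$ term of Eq.(\ref{rhoY}) is $\rho_1=x\,u_au_{a'}$, which depends neither on the moments nor on $h,h'$. In $\sum_{h,h'}\|{\cal A}_N^{hh'}\|^2$, its interference with any positive semidefinite $\rho'$ is a positive multiple of
\begin{equation}
\sum_{h,h',a,a'}u_au_{a'}\,\rho'^{\,hh'}_{aa'}\big[E^N_{\mu\nu}(\eta)+E^N_{-\mu,\nu}(\eta)\big]E^N_{\mu\nu}(\eta'),
\end{equation}
which is nonnegative by Eq.(\ref{prod}). The wave $J=N$, now with its full weight, therefore gives
\begin{equation}
\label{low}
F\geq\frac{(2N+1)x^4}{64\beta^5}\sum_{h,h',a,a'}u_a^2u_{a'}^2\big(E^N_{\mu\nu}+E^N_{-\mu,\nu}\big)^2 .
\end{equation}
The theory of Eq.(\ref{att}) with $g=q=0$ saturates this at leading order. In that theory $\rho_Y=\rho_1+O(\beta^2)$, and the higher waves are suppressed because $yy'=O(\beta^2)$ in Eq.(\ref{prod}). From Eq.(\ref{hyp}), $E^N_{\mu\nu}\simeq\sqrt{C^N_\mu C^N_\nu}\,(2\beta)^{N+1}/[2(2N+1)!]$, so
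\begin{equation}
\label{thr}
\lim_{\beta\to0}\frac{F^{\min}}{\beta^{2N-3}}=\frac{4^{N-1}(2N+1)}{[(2N+1)!]^2}\,\big(C^N_2+C^N_0\big)\big(C^N_2+4C^N_1+3C^N_0\big).
\end{equation}
In particular, $F^{\min}\simeq7\beta/3$ for $N=2$ and $F^{\min}\simeq4\beta^5/75$ for $N=4$, while $F_{\rm gauge}\simeq38\beta$. In class $2$ the threshold rate can be lowered to $7/114$ of the gauge value and no further. The minimizing moments correspond to $\kappa=\lambda=-1/2$. The same point minimizes the $e^+e^-$ annihilation rate at threshold\cite{BBK2}.

For $N=2$ there is also a bound at each angle, which survives cuts on the production angle. For $J_z=2$ the polynomial in Eq.(\ref{A}) is absent, and
\begin{equation}
f_{\pm2,\nu}(\pm z,\eta)=\frac{\sin^2\theta}{\sinh^2\eta}\,\frac{\tau_\pm^{\,a+a'}}{Z\mp z},\qquad
\tau_\pm=\Big(\tanh\frac\eta2\Big)^{\pm1}\cot\frac\theta2 .
\end{equation}
Every term of ${\cal A}^{++}$ is thus a positive semidefinite $3\times3$ matrix. Hence $\|{\cal A}^{++}\|\geq\|A_++A_-\|$, where the $Y$ poles contribute
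\begin{equation}
A_\pm=\frac{\beta^3\sin^2\theta}{x(1\mp\beta z)}\sum_\sigma(D_\pm v^\pm_\sigma)(D_\pm v^\pm_\sigma)^\dagger,\qquad D_\pm={\rm diag}(\tau_\pm,1,\tau_\pm^{-1}).
\end{equation}
For the dimension--four Lagrangian, $A_++A_-$ is the whole amplitude. No extension within class $2$ that keeps the moments fixed can lower its $J_z=2$ rate at any angle.

To eliminate the moments, orthogonalize $D_\pm v_1^\pm$, $D_\pm v_2^\pm$, $D_\pm v_3^\pm$ in this order. By the triangular form of Eq.(\ref{v}), the resulting lengths $\ell_\sigma$ do not depend on $g_h$ or $q_h$. The length, area and volume spanned by the vectors give $\ell_1^2=x(\tau_\pm+\tau_\pm^{-1})^2$, $\ell_1^2\ell_2^2=4\beta^2\ell_1^2$ and $\ell_1\ell_2\ell_3=8\beta^3$. That is,
\begin{equation}
\ell_1=\frac{2(1\mp\beta z)}{\sin\theta},\qquad \ell_2=2\beta,\qquad \ell_3=\frac{2\beta^2\sin\theta}{1\mp\beta z}.
\end{equation}
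The matrix with columns $D_\pm v_\sigma^\pm$ is a unitary matrix times a triangular one with eigenvalues $\ell_\sigma$. By Weyl's inequality\cite{HJ}, the sum of the fourth powers of its singular values is at least $\sum_\sigma\ell_\sigma^4$. This bounds $\|A_\pm\|^2$.

In ${\rm tr}\,A_+A_-$, which is a sum of squared moduli, we keep the term $v_1^TD_+D_-v_1=4x/\sin^2\theta$. This gives ${\rm tr}\,A_+A_-\geq16\beta^6/(1-\beta^2z^2)$. Substitution in Eq.(\ref{dF}) shows that every theory of class $2$ obeys
\begin{equation}
\label{point}
\frac{d\hat\sigma_2}{dz}\geq\frac{\pi\alpha^2Q_Y^4\beta}{\hat s}\Bigg\{1+\beta^2z^2+\frac{x^2}{1-\beta^2z^2}
+\frac12\sum_\pm\bigg[\frac{\beta^4\sin^4\theta}{(1\pm\beta z)^2}+\frac{\beta^8\sin^8\theta}{(1\pm\beta z)^6}\bigg]\Bigg\}.
\end{equation}
By convexity, $\frac12\sum_\pm(1\pm\beta z)^{-k}\geq1$ for $k>0$. Integration then gives a weaker but simpler bound than Eq.(\ref{main}):
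\begin{equation}
\label{simple}
2F\geq F_2\geq2\beta+\frac23\beta^3+\frac{16}{15}\beta^5+\frac{256}{315}\beta^9+x^2L .
\end{equation}
For example, $m_Y=1.2$ TeV and $\sqrt{\hat s}=3$ TeV correspond to $\beta=0.6$, where the right--hand side exceeds $2$. With $\alpha=1/137$ this means $\hat\sigma>0.11$ pb, or more than $10^3$ pairs for $10$ fb$^{-1}$ of $\gamma\gamma$ luminosity at that energy.

It is instructive to compare with scalar electrodynamics. There $dF/dz$ equals $2\beta x^2/(1-\beta^2z^2)^2$ for $J_z=0$, and $2\beta^5\sin^4\theta/(1-\beta^2z^2)^2\leq2\beta^5$ for $J_z=2$. Hence $2F_{\rm scalar}\leq2\beta x+x^2L+4\beta^5$. Using $2\beta^3+\beta^9\geq3\beta^5$ and $\beta^3\geq\beta^5$, we obtain from Eq.(\ref{simple})
\begin{equation}
\label{scalar}
2(F-F_{\rm scalar})\geq\frac83\beta^3+\frac{16}{15}\beta^5+\frac45\beta^9-4\beta^5\geq\frac{8}{15}\beta^5>0 .
\end{equation}

Finally, for unpolarized backscattered photons with normalized spectrum $f_{\gamma/e}$\cite{GKST}, the complete process has the cross section
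\begin{equation}
\sigma(s)=\int dy_1dy_2\,f_{\gamma/e}(y_1)f_{\gamma/e}(y_2)\,\hat\sigma(y_1y_2s).
\end{equation}
The weight is nonnegative, so the lower bounds on $\hat\sigma$ can be inserted under the integral. If a theory is of class $2$ over the accessible energies, it yields more pairs than a pointlike doubly charged scalar of equal mass, for any spectrum. For any fixed $N$, Eq.(\ref{high}) and Fatou's lemma show that the convoluted bound is asymptotically at least $8\pi\alpha^2Q_Y^4/m_Y^2$.

\section{Conclusions}
\label{Con}

The rate for $\gamma\gamma\to Y^{--}Y^{++}$ depends on the model, but it has a lower bound fixed by the mass, the charge and the growth index $N$. The bound allows arbitrary electromagnetic moments and any finite set of further particles and contact interactions compatible with that index. The minimum was found exactly for $J_z=2$ at all energies. For unpolarized photons it was found exactly at threshold and at high energy, and within a factor $3/2$ in between. At threshold it is reached by a particle with vanishing dipole and quadrupole moments, and at high energy by a gauge boson. The results apply to a massive vector particle of any nonzero charge.

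The dependence on $N$ cannot be removed: by Eq.(\ref{att}), the minimum at a fixed energy tends to zero as $N\to\infty$. The theories used to establish optimality are tuned at one energy, and we do not claim that they have an ultraviolet completion. Loop corrections, including the Coulomb interaction near threshold, and the widths of the charged particles have been neglected.

\end{document}
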